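\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\sA}{\mathscr A}
\newcommand{\tr}{\operatorname{tr} B}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlocal seminorms with a drift]{On the limit of nonlocal seminorms with a drift:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 35H10, 47D07}

\begin{abstract}
Buseghin, Garofalo and Tralli extended the theorem of Maz'ya and Shaposhnikova to the Besov seminorms generated by a hypoelliptic Kolmogorov-Fokker-Planck operator, and found that the limit as $s\to 0^+$ depends on the trace of the drift. This note gives a short, self-contained proof of their theorem. It rests on the superadditivity of the determinant and on one estimate which holds directly for every function in $L^p$. No approximation of the function and no spectral analysis of the drift are needed.
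\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

At the two ends of the range $0<s<1$, the Gagliardo seminorm
\[
[f]_{s,p}=\left(\int_{\RN}\int_{\RN}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\right)^{1/p},\qquad 1\le p<\infty,
\]
produces local quantities once it is suitably normalised. Bourgain, Brezis and Mironescu \cite{BBM} recovered the $L^p$ norm of the gradient as $s\to 1^-$. For the opposite end, Maz'ya and Shaposhnikova \cite{MS} showed that every $f\in L^p$ for which one of these seminorms is finite satisfies
\begin{equation}\label{MS}
\lim_{s\to 0^+}s\,[f]_{s,p}^p=\frac 2p\,|\mathbb S^{N-1}|\,\|f\|_p^p .
\end{equation}
See \cite{Mi} for an approach by interpolation, and \cite{DDGP}, \cite{Fo} for recent treatments. The kernel $|x-y|^{-N-sp}$ is a weighted integral in time of the heat kernel, so \eqref{MS} can be read as a statement about the heat semigroup. Buseghin, Garofalo and Tralli \cite{BGT} determined what becomes of this statement for a degenerate diffusion with a linear drift. Their theorem is the subject of this note, and we begin with its setting.

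Let $N\ge 1$, let $Q=Q^\star\ge 0$ and $B$ be real $N\times N$ matrices, and set
\[
\sA u=\operatorname{tr}(Q\nabla^2u)+\langle BX,\nabla u\rangle,\qquad X\in\RN .
\]
We always assume H\"ormander's condition \cite{Ho} for the hypoellipticity of $\sA-\partial_t$, namely that
\begin{equation}\label{C}
C(t)=\int_0^t e^{\tau B}Qe^{\tau B^\star}d\tau\quad\text{is positive definite for every } t>0.
\end{equation}
(In \cite{BGT} this matrix is written $tK(t)$.) The semigroup generated by $\sA$ is $P_tf(X)=\int_{\RN}p(X,Y,t)f(Y)\,dY$, with the Gaussian kernel
\begin{equation}\label{kernel}
p(X,Y,t)=\frac{c_N}{V(t)}\exp\left(-\frac14\big\langle C(t)^{-1}(Y-e^{tB}X),\,Y-e^{tB}X\big\rangle\right).
\end{equation}
Here $V(t)=\omega_N\sqrt{\det C(t)}$ is the \emph{volume function}, $\omega_N$ is the measure of the unit ball, and $c_N=\omega_N(4\pi)^{-N/2}$. Following Garofalo and Tralli \cite{GTfi}, for $s>0$ and $1\le p<\infty$ we put
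\begin{equation}\label{sn}
\mathscr N^\sA_{s,p}(f)^p=\int_0^\infty\frac{E_f(t)}{t^{1+\frac{sp}2}}\,dt,
\end{equation}
where the \emph{energy} of $f$ at time $t$ is
\begin{equation}\label{E}
E_f(t)=\int_{\RN}\int_{\RN}p(X,Y,t)\,|f(X)-f(Y)|^p\,dY\,dX .
\end{equation}
The Besov space $\mathfrak B^\sA_{s,p}$ consists of those $f\in L^p$ for which \eqref{sn} is finite. The main result of \cite{BGT} reads as follows.

\begin{theorem}[Buseghin, Garofalo and Tralli]\label{T:main}
Assume $\tr\ge 0$ and $1\le p<\infty$. For every $f\in\bigcup_{0<\sigma<1}\mathfrak B^\sA_{\sigma,p}$ one has
\[
\lim_{s\to 0^+}s\,\mathscr N^\sA_{s,p}(f)^p=
\begin{cases}
\dfrac 4p\,\|f\|_p^p, & \text{if }\tr=0,\\[3mm]
\dfrac 2p\,\|f\|_p^p, & \text{if }\tr>0.
\end{cases}
\]
\end{theorem}

When $Q=I_N$ and $B=0$ one has $\mathscr N^\sA_{s,p}(f)^p=2^{sp}\pi^{-N/2}\,\Gamma(\frac{N+sp}2)\,[f]_{s,p}^p$, and the theorem reduces to \eqref{MS}. The first alternative also covers Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle$. Adding to it the term $\langle v,\nabla_v\rangle$ gives an example of the second.

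We know of two earlier proofs. The original one distinguishes four cases, according to whether $\tr=0$ and whether $p=1$. For $\tr=0$ it first treats Schwartz functions, using a lower bound for $V(t)$ obtained from the real Jordan form of $B^\star$, see \cite[Prop.~2.3]{BGT} and \cite[Prop.~3.1]{GThls}. It then appeals to the density of $C_0^\infty$ in $\mathfrak B^\sA_{\sigma,p}$, whose proof takes several pages \cite[Prop.~3.2]{BGT}.

The second proof, which is the closest to ours, is due to Pinamonti \cite{Pi} and is part of a general theory for metric-valued maps. He finds the limit of the energy as $t\to\infty$, and transfers it to the seminorms by an Abelian principle \cite[Theor.~5.3]{Pi}. This removes the need for density in the Besov space. The limit of the energy is obtained in \cite[Sec.~2]{Pi} by truncating $f$ to a bounded function with compact support, decomposing the energy of the truncation, proving that the energy is stable in $L^p$, and passing to an iterated limit. That argument assumes that the mass of the kernel escapes from bounded subsets of the product space, a property which must then be checked for \eqref{kernel}.

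Our proof keeps Pinamonti's outline. From \cite{BGT} it takes the splitting of \eqref{sn} at $t=1$, the treatment of small times, and the idea of comparing $|a-b|^p$ with $|a|^p+|b|^p$, which is also familiar from the lemma of Brezis and Lieb \cite{BL}. What we contribute is a replacement for each of the two substantial steps.
\begin{itemize}
\item[(i)] The divergence of $V(t)$ is read off from the classical inequality $\det(A_1+A_2)\ge\det A_1+\det A_2$. The eigenvalues of $B$ play no role.
\item[(ii)] The limit of the energy is read off from a single explicit estimate, valid for all $f\in L^p$, all $1\le p<\infty$ and all $B$. The point is to compare $p$-th roots. The error is then controlled by $\min\{|f(X)|,|f(Y)|\}$, whose $p$-th power can be integrated against the kernel at once. Truncation, compact sets, stability and the iterated limit all disappear.
\end{itemize}
Beyond the formula \eqref{kernel}, the proof uses only linear algebra, the triangle inequality in $L^p$, and the theorems of Tonelli and Lebesgue. The density theorem of \cite{BGT} and the results of that paper on the fractional powers $(-\sA)^s$ have their own interest, and are neither used nor reproved here.

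The note has two further sections. Section \ref{S:vol} records three properties of the kernel and carries out (i) in Proposition \ref{P:vol}. Section \ref{S:lim} carries out (ii) in Lemma \ref{L:key}, and deduces Theorem \ref{T:main}.

\section{The kernel and the growth of $V(t)$}\label{S:vol}

We write $L^p$ for $L^p(\RN)$, $\|\cdot\|_p$ for its norm, and $M^\star$ for the transpose of a matrix $M$. The kernel \eqref{kernel} is positive and satisfies
\begin{equation}\label{three}
\int_{\RN}p(X,Y,t)\,dY=1,\quad\ \int_{\RN}p(X,Y,t)\,dX=e^{-t\tr},\quad\ p(X,Y,t)\le\frac{c_N}{V(t)} .
\end{equation}
The inequality is evident. The two identities follow from the Gaussian integral by the substitution $Z=Y-e^{tB}X$, since $\det e^{tB}=e^{t\tr}$. The only other information we need is the following.

\begin{proposition}\label{P:vol}
If $\tr\ge 0$, then $V(t)\ge V(1)\sqrt{t-1}$ for all $t>1$. In particular, $V(t)\to\infty$ as $t\to\infty$.
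\end{proposition}

\begin{proof}
Positive definite matrices satisfy $\det(A_1+A_2)\ge\det A_1+\det A_2$. Indeed, after division by $\det A_1$ this reads $\prod_i(1+\lambda_i)\ge 1+\prod_i\lambda_i$, where the $\lambda_i>0$ are the eigenvalues of $A_1^{-1/2}A_2A_1^{-1/2}$. By \eqref{C} we have $C(t+1)=C(t)+e^{tB}C(1)e^{tB^\star}$, and so for every $t>0$
\[
\det C(t+1)\ \ge\ \det C(t)+e^{2t\tr}\det C(1)\ \ge\ \det C(t)+\det C(1).
\]
By induction, $\det C(t)\ge n\det C(1)\ge(t-1)\det C(1)$ for $n<t\le n+1$, $n=0,1,2,\dots$
\end{proof}

\section{The limit as $s\to 0^+$: Proof of Theorem \ref{T:main}}\label{S:lim}

The proof hinges on the next lemma, in which the sign of $\tr$ is arbitrary.

\begin{lemma}\label{L:key}
Let $1\le p<\infty$ and $f\in L^p$. For every $t>0$,
\begin{equation}\label{key}
\Big|E_f(t)^{\frac1p}-\big(1+e^{-t\tr}\big)^{\frac1p}\|f\|_p\Big|
\le 2\left(\int_{\RN}\min\Big\{|f(X)|^p,\ \frac{c_N\|f\|_p^p}{V(t)}\Big\}\,dX\right)^{\frac1p}.
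\end{equation}
\end{lemma}

\begin{proof}
If $|b|\le|a|$, then both $|a-b|$ and $(|a|^p+|b|^p)^{1/p}$ lie between $|a|-|b|$ and $|a|+|b|$. By symmetry, for all $a$ and $b$,
\[
\Big|\,|a-b|-(|a|^p+|b|^p)^{\frac1p}\Big|\le 2\min\{|a|,|b|\}.
\]
Choose $a=f(X)$, $b=f(Y)$, and take $L^p$ norms with respect to the measure $p(X,Y,t)\,dY\,dX$. The norm of $|a-b|$ is $E_f(t)^{1/p}$. By the two identities in \eqref{three}, the norm of $(|a|^p+|b|^p)^{1/p}$ is $(1+e^{-t\tr})^{1/p}\|f\|_p<\infty$. The triangle inequality thus bounds the left-hand side of \eqref{key} by
\[
2\left(\int_{\RN}\int_{\RN}p(X,Y,t)\min\{|f(X)|^p,|f(Y)|^p\}\,dY\,dX\right)^{\frac1p}.
\]
The integral in $Y$ is at most $|f(X)|^p$, by the first identity in \eqref{three}. It is also at most $c_N\|f\|_p^p/V(t)$, by the inequality in \eqref{three}. This gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f\in\mathfrak B^\sA_{\sigma,p}$. The integrand on the right of \eqref{key} is dominated by $|f|^p\in L^1$, and it tends to $0$ as $t\to\infty$ by Proposition \ref{P:vol}. Since $\tr\ge 0$, it follows that $E_f$ is bounded on $(0,\infty)$ and, by dominated convergence, that
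\begin{equation}\label{Einf}
\lim_{t\to\infty}E_f(t)=L,\qquad\text{where}\quad L=\lim_{t\to\infty}\big(1+e^{-t\tr}\big)\|f\|_p^p .
\end{equation}
Split the integral \eqref{sn} at $t=1$, and substitute $u=t^{-sp/2}$ on $(1,\infty)$:
\[
s\,\mathscr N^\sA_{s,p}(f)^p=s\int_0^1\frac{E_f(t)}{t^{1+\frac{sp}2}}\,dt+\frac2p\int_0^1E_f\big(u^{-\frac2{sp}}\big)\,du .
\]
For $s\le\sigma$ the first term is at most $s\,\mathscr N^\sA_{\sigma,p}(f)^p$, which tends to $0$ with $s$. For each $u\in(0,1)$ we have $u^{-2/(sp)}\to\infty$ as $s\to 0^+$, so the second term tends to $\frac2pL$ by \eqref{Einf} and bounded convergence. Finally, $L=2\|f\|_p^p$ if $\tr=0$, and $L=\|f\|_p^p$ if $\tr>0$.
\end{proof}

We end with two by-products of the argument, which were not needed above.

\begin{remark}
Minkowski's determinant inequality \cite[Sec.~7.8]{HJ} states that $\det(A_1+A_2)^{1/N}\ge(\det A_1)^{1/N}+(\det A_2)^{1/N}$ for positive definite matrices. Using it in the proof of Proposition \ref{P:vol} gives $V(t)\ge V(1)(t-1)^{N/2}$ for $t>1$, whenever $\tr\ge 0$. The heat equation shows that the exponent $N/2$ is optimal. For drifts with purely imaginary spectrum, this rate is a consequence of a result of Kogoj, Lanconelli and Tralli \cite[Prop.~3.1]{KLT}, proved by means of the Jordan form.
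\end{remark}

\begin{remark}
The hypothesis $\tr\ge 0$ excludes no nontrivial case. Indeed, \eqref{key} implies $E_f(t)^{1/p}\ge(e^{-t\tr/p}-2)\|f\|_p$. If $\tr<0$ and $f\ne 0$, the energy therefore grows exponentially and \eqref{sn} diverges. Hence $\mathfrak B^\sA_{s,p}=\{0\}$ for every $s>0$.
\end{remark}

\end{document}
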